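\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Approximation on lines with prime constraints]{A short proof of the Baier--Ghosh theorem on approximation with prime constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J83, 11K60, 11L20, 11N36}

\begin{abstract}
We give a short, self-contained proof of the theorem of Baier and Ghosh on approximation with prime constraints on lines in $\R^2$, with the exponent $1/4$ in place of $1/5$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Approximation by fractions involving primes}

Write $\|x\|$ for the distance from $x$ to $\Z$, and let $c$ be irrational. Vinogradov \cite{Vino} showed that $\|cr\|<r^{-\theta}$ holds for infinitely many primes $r$ whenever $\theta<1/5$. Vaughan \cite{Vaug} extended the range to $\theta<1/4$, and Matom\"aki \cite{Mato}, using averages of Kloosterman sums, to $\theta<1/3$. If the numerator has to be prime as well, one has a satisfactory theory for almost all real numbers. Here Harman \cite{HarmK} proved a theorem of Khintchine type, which Jones \cite{Jones} carried over to several dimensions.

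\subsection*{Prime constraints on curves and lines}

Harman and Jones \cite{HaJo} took up the metrical problem for points on the curves $(\alpha,\alpha^\tau)$, $\tau>1$. For lines, Baier and Ghosh \cite[Theorem 1.2]{BG} obtained the following.

\begin{theorem}[Baier--Ghosh]\label{BGthm}
Fix an irrational $c>1$ and $\varepsilon>0$. For Lebesgue almost every $\alpha>0$, the system
$$
0<p\alpha-r<p^{-1/5+\varepsilon},\qquad 0<pc\alpha-q<p^{-1/5+\varepsilon}
$$
has infinitely many solutions in primes $p,r$ and integers $q$.
\end{theorem}

They treated lines in higher dimensions in \cite{BG2}. Recently Jiang \cite{Jiang} replaced $1/5$ by $1/3$, starting from the lower bound that underlies Matom\"aki's theorem. These proofs all need an upper bound for the number of solutions, and they find it by sifting both $n$ and $[n\alpha]$ subject to simultaneous conditions on fractional parts. In the plane, this calls for a sieve of dimension at least two, a truncated Fourier expansion in two variables, and a second appeal to the continued fraction of $c$ to keep the frequencies away from zero.

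We show that none of these three is needed. Our result contains Theorem \ref{BGthm}.

\begin{theorem}\label{main}
Fix an irrational $c>0$ and $\varepsilon>0$. For Lebesgue almost every $\alpha>0$, the system
\begin{equation}\label{system}
0<p\alpha-r<p^{-1/4+\varepsilon},\qquad 0<pc\alpha-q<p^{-1/4+\varepsilon}
\end{equation}
has infinitely many solutions in primes $p,r$ and integers $q$.
\end{theorem}

The starting point is the identity
\begin{equation}\label{identity}
pc\alpha-q=c(p\alpha-r)+(cr-q).
\end{equation}
We select a set of primes $r$ with $\|cr\|$ small, and keep this set fixed in the upper bound as well as in the lower bound. Then $c$ and $q$ leave the metrical problem, and only $p$ has to be sifted. Next we use $\beta=1/\alpha$ as the variable. The sieve remainders become sums of dilates of one periodic function by distinct primes, and Parseval's identity bounds them in a few lines. Apart from elementary facts, the proof uses only the prime number theorem and the Lebesgue density theorem. In particular, we prove the sieve bound and the exponential sum estimate that we need.

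The simplification lies in this treatment of the upper bound, and the other ingredients are known. The scheme of a first moment, a sieve majorant and a density argument is that of \cite{HaJo,BG}; compare also Harman's earlier work \cite{HarmI} on primes of the form $[\alpha a_n]$. In the lower bound, the separation of $p$ from $(q,r)$ appears in \cite[\S 3]{BG}. Jiang \cite[Proposition 3.1]{Jiang} organises that bound by fixing $r$ first and shifting the window for $p\alpha-r$ away from zero, and we do the same. The exponential sums are handled by Vaughan's method \cite{Vaug}, and the sieve weights are Selberg's \cite{Selb}.

In \S 2 we deduce Theorem \ref{main} from three statements, which are proved in \S\S 3, 4 and 5. In \S 6 we recover Jiang's exponent from Matom\"aki's bound and comment on the limits of the method. As usual $e(x)=e^{2\pi ix}$, and $\lambda$ is Lebesgue measure.

\section{The metrical argument}

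Fix $\eta>0$, and let $N$ run through a sequence $\mathcal S$ of real numbers tending to infinity. Suppose that for each $N\in\mathcal S$ we are given a number $\delta\in(0,1]$ and a set $\mathcal R$ of primes in $(N/2,N]$ such that
\begin{equation}\label{size}
X:=\delta|\mathcal R|\ge N^{\eta}.
\end{equation}
Nothing else is assumed about $\mathcal R$. For $\beta>0$ put
$$
F_N(\beta):=\#\{(p,r):\ p\text{ prime},\ r\in\mathcal R,\ \delta\le p-r\beta<2\delta\},
\qquad G_N:=\frac{X}{\log N}.
$$

\begin{theorem}\label{metric}
Let $I=[A,B]$ with $0<A<B$. The following hold as $N\to\infty$ in $\mathcal S$.

(i) We have
$$
\int_I F_N(\beta)\,d\beta\ge(\lambda(I)+o(1))\,G_N.
$$

(ii) There are functions $J_N\ge0$ such that
$$
F_N(\beta)\le\frac{10}{\eta}\,G_N+J_N(\beta)\quad(\beta\in I)
\qquad\text{and}\qquad
\int_I J_N(\beta)\,d\beta=o(G_N).
$$
\end{theorem}

The slope enters only through the choice of $\mathcal R$. Call $\theta\in(0,1)$ \emph{admissible} for $c$ if there are arbitrarily large $N$ for which at least $N^\theta$ primes $r\in(N/2,N]$ satisfy $\|cr\|\le N^{-\theta}$. The next lemma is a weak form of Vaughan's theorem \cite{Vaug}.

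\begin{lemma}\label{supply}
If $c$ is irrational, then every $\theta\in(0,1/4)$ is admissible for $c$.
\end{lemma}

\begin{proof}[Deduction of Theorem \ref{main}]
Let $\theta$ be admissible and $0<\eta<\theta$. Take $\mathcal S$ and the sets $\mathcal R$ from the definition of admissibility, and put $\delta=N^{\eta-\theta}$. Then \eqref{size} holds.

For $M\in\mathbb N$, let $E_M$ be the set of $\beta>0$ such that $F_N(\beta)=0$ for all $N\in\mathcal S$ with $N\ge M$. For every interval $I$ as in Theorem \ref{metric},
$$
(\lambda(I)+o(1))\,G_N\le\int_{I\setminus E_M}F_N(\beta)\,d\beta
\le\Big(\frac{10}{\eta}\,\lambda(I\setminus E_M)+o(1)\Big)G_N.
$$
Hence $\lambda(I\setminus E_M)\ge\eta\lambda(I)/10$. So $E_M$ has no point of density, and is therefore a null set. The map $\beta\mapsto1/\beta$ preserves null sets. Thus for almost every $\alpha>0$ we have $F_N(1/\alpha)>0$ for arbitrarily large $N\in\mathcal S$.

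Fix such an $\alpha$. For each of these $N$ there are a prime $p$ and a prime $r\in\mathcal R$ with
$$
\alpha\delta\le p\alpha-r<2\alpha\delta.
$$
Let $q$ be an integer nearest to $cr$, so that $|cr-q|\le N^{-\theta}=o(\delta)$. By \eqref{identity}, both $p\alpha-r$ and $pc\alpha-q$ are positive and $O_{\alpha,c}(\delta)$ once $N$ is large. Since $p\asymp_\alpha N$, we obtain infinitely many solutions of
\begin{equation}\label{general}
0<p\alpha-r<p^{-\theta+2\eta},\qquad 0<pc\alpha-q<p^{-\theta+2\eta}.
\end{equation}
We may assume that $\varepsilon<1/4$. By Lemma \ref{supply} we can take $\eta=\varepsilon/3$ and $\theta=1/4-\eta$, and then \eqref{general} is \eqref{system}.
\end{proof}

\section{Proof of Theorem \ref{metric}(i)}

Let $r\in\mathcal R$, and let $p$ be a prime with $Ar+2<p\le Br$. The $\beta$ satisfying $\delta\le p-r\beta<2\delta$ form a subinterval of $I$ of length $\delta/r$. By the prime number theorem there are $(B-A+o(1))\,r/\log N$ such primes, uniformly for $N/2<r\le N$. Summing over $p$ and $r$ gives the claim. \qed

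\section{Proof of Lemma \ref{supply}}

\subsection{Reduction to an exponential sum}

Fix $\kappa$ with $\theta<\kappa<1/4$. Let $a/s$ run through the convergents to $c$, so that $(a,s)=1$, $|c-a/s|\le s^{-2}$ and $s\to\infty$. Define $U$, $N$ and $H$ by
$$
s=U^3,\qquad N=U^4,\qquad H=[N^\kappa]\le U.
$$
The Fej\'er kernel
$$
K(x):=\sum_{|h|<H}\Big(1-\frac{|h|}{H}\Big)e(hx)=\frac1H\Big|\sum_{h=1}^{H}e(hx)\Big|^2
$$
satisfies $0\le K(x)\le\min(H,H^{-1}\|x\|^{-2})$. Put $f(n):=K(an/s)-1$ if $N/2<n\le N$, and $f(n):=0$ otherwise. We shall show that
\begin{equation}\label{expsum}
\sum_n\Lambda(n)f(n)\ll N^{1+o(1)}(H/U)^{1/2}.
\end{equation}

The right-hand side is $o(N)$ because $\kappa<1/4$. So \eqref{expsum} and the prime number theorem give
$$
\sum_{N/2<n\le N}\Lambda(n)K(an/s)\sim N/2.
$$
Proper prime powers contribute $O(HN^{1/2}\log N)=o(N)$ to this sum. Each residue $j$ modulo $s$ is taken by $an$ for $O(N/s)$ values of $n$, so the terms with $\|an/s\|>N^{-\theta}/2$ contribute
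$$
\ll\frac{N\log N}{s}\sum_{j>sN^{-\theta}/2}\frac{s^2}{Hj^2}\ll\frac{N^{1+\theta}\log N}{H}=o(N).
$$
Every remaining term is at most $H\log N$. Hence there are $\gg N/(H\log N)\gg N^{3/4}$ primes $r\in(N/2,N]$ with $\|ar/s\|\le N^{-\theta}/2$. For large $s$, each of them satisfies
$$
\|cr\|\le N^{-\theta}/2+N/s^2=N^{-\theta}/2+N^{-1/2}\le N^{-\theta}.
$$
Thus the lemma follows from \eqref{expsum}.

\subsection{Estimation of the sum}

Put $w(l):=\|al/s\|^{-1}$ if $s\nmid l$, and $w(l):=s$ if $s\mid l$. Since $(a,s)=1$, we have
\begin{equation}\label{wsum}
\sum_{y<l\le y+Y}w(l)\ll(Y+s)\log s\qquad(y\in\R,\ Y\ge1).
\end{equation}
Let $\mathcal M$ be a finite set of consecutive integers, and let $\phi:\mathcal M\to[0,\Phi]$ be non-decreasing. Partial summation and the bound for a geometric sum give
\begin{equation}\label{geom}
\Big|\sum_{m\in\mathcal M}\phi(m)e(alm/s)\Big|\le\Phi\,w(l)
\qquad\text{if }s\nmid l\text{ or }|\mathcal M|\le s.
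\end{equation}
Below, $h$ and $h'$ run over the non-zero integers in $(-H,H)$. Logarithms and the divisor function $\tau$ are absorbed into factors $N^{o(1)}$.

Let a subscript on $\mu$ or $\Lambda$ denote restriction to the indicated range, and put $b:=\mu_{>U}*1$. From $\Lambda_{>U^2}=\Lambda_{>U^2}*1*(\mu_{\le U}+\mu_{>U})$ and $\Lambda*1=\log$ we get Vaughan's identity
$$
\Lambda_{>U^2}=\mu_{\le U}*\log\ -\ (\mu_{\le U}*\Lambda_{\le U^2})*1\ +\ \Lambda_{>U^2}*b.
$$
As $N/2>U^2$ for large $s$, the sum in \eqref{expsum} splits accordingly as $S_1-S_2+S_3$.

Both $S_1$ and $S_2$ have the form $\sum_{k\le s}x_k\sum_m\phi(m)f(km)$. In $S_1$ we have $|x_k|\le1$ and $\phi=\log$, and in $S_2$ we have $|x_k|\le\log k$ and $\phi=1$. Expand $f$ and apply \eqref{geom} with $l=hk$. This is allowed, because $0<|hk|<s$ if $k<U^2$, while $m\le N/k\le s$ if $k\ge U^2$. By \eqref{wsum},
\begin{equation}\label{typeI}
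|S_1|+|S_2|\ll(\log N)\sum_{1\le l\le Hs}\tau(l)w(l)\ll N^{o(1)}Hs=N^{1+o(1)}H/U.
\end{equation}

Next, $|b(k)|\le\tau(k)$, and $b(k)=0$ for $k\le U$. Since $f(km)=0$ for $km>U^4$, we have
$$
S_3=\sum_{U^2<m\le s}\Lambda(m)\sum_{k<U^2}b(k)f(km).
$$
The Cauchy--Schwarz inequality and $\sum_{m\le s}\Lambda(m)^2/m\ll N^{o(1)}$ give
$$
|S_3|^2\ll N^{o(1)}\sum_{m\le s}m\,\Big|\sum_{k<U^2}b(k)f(km)\Big|^2.
$$
Expand the square and $f$. For given $k,k'$, the conditions $m\le s$ and $km,k'm\in(N/2,N]$ define a set of at most $s$ consecutive integers, on which $m\le N/k$. So \eqref{geom} with $\phi(m)=m$ yields
$$
|S_3|^2\ll N^{o(1)}\sum_h\sum_{k<U^2}\frac Nk\ \sum_{h'}\sum_{k'<U^2}w(hk-h'k').
$$
The products $h'k'$ are non-zero, lie in $(-s,s)$, and take each value at most $N^{o(1)}$ times. By \eqref{wsum}, the sum over $h'$ and $k'$ is $\ll N^{o(1)}s$. Therefore
$$
|S_3|^2\ll N^{1+o(1)}Hs=N^{2+o(1)}H/U.
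$$
Together with \eqref{typeI} and $H\le U$, this proves \eqref{expsum}. \qed

\section{Proof of Theorem \ref{metric}(ii)}

\subsection{A one-dimensional sieve}

We use Selberg's majorant for the primes, in its well-known expression through Ramanujan sums.

\begin{lemma}[Selberg]\label{selberg}
Let $z\ge2$. There are real numbers $v_d$, vanishing for $d>z^2$, such that $\nu(n):=\sum_{d\mid n}v_d$ is non-negative, $\nu(p)=1$ for all primes $p>z$, and
$$
\sum_d\frac{v_d}{d}\le\frac1{\log z},\qquad \sum_d|v_d|\le z^4.
$$
\end{lemma}

\begin{proof}
Let $L:=\sum_{k\le z}\mu(k)^2/\varphi(k)$. This is the sum of $1/n$ over all $n$ whose largest squarefree divisor is at most $z$, so $L\ge\log z$. Put
$$
C_k(n):=\sum_{\substack{j\bmod k\\(j,k)=1}}e\Big(\frac{jn}{k}\Big)=\sum_{d\mid(k,n)}d\,\mu\Big(\frac kd\Big),
\qquad
\nu(n):=\Big(\frac1L\sum_{k\le z}\frac{\mu(k)}{\varphi(k)}\,C_k(n)\Big)^2.
$$
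If $p>z\ge k$, then $C_k(p)=\mu(k)$, so $\nu(p)=1$. By the second formula for $C_k$, the expression being squared is $\sum_{d\mid n,\,d\le z}\rho_d$ with real $\rho_d$ satisfying $|\rho_d|\le d$. Hence $\nu$ has the stated form, with $v_d=\sum_{\operatorname{lcm}(d_1,d_2)=d}\rho_{d_1}\rho_{d_2}$ and $\sum_d|v_d|\le z^4$. Finally, $\sum_dv_d/d$ is the mean value of $\nu$ over a period. By the first formula for $C_k$ and orthogonality, this mean value is $L^{-2}\sum_{k\le z}\mu(k)^2/\varphi(k)=1/L$.
\end{proof}

\subsection{The remainders in mean square}

For $d\in\mathbb N$ and $\beta\in\R$ let
$$
T_d(\beta):=\#\{(n,r)\in\Z\times\mathcal R:\ d\mid n,\ \delta\le n-r\beta<2\delta\}.
$$
The following is the classical computation of the correlation of two dilates of a periodic function (cf.\ \cite[Chapter 3]{HarmB}). It is especially simple here because the elements of $\mathcal R$ are pairwise coprime.

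\begin{lemma}\label{variance}
The function $T_d$ has period $d$, and
$$
\int_0^d\Big(T_d(\beta)-\frac Xd\Big)^2d\beta\le X+d.
$$
\end{lemma}

\begin{proof}
Let $g$ be the indicator function of $(-2\delta/d,-\delta/d]+\Z$, minus its mean value $\delta/d$. Since $\delta/d\le1$, we have
$$
T_d(xd)-\frac Xd=\sum_{r\in\mathcal R}g(rx),
$$
which shows the periodicity. Clearly $\int_0^1g(rx)^2\,dx\le\delta/d$. The Fourier coefficients of $g$ satisfy $\hat g(0)=0$ and $|\hat g(k)|\le1/(\pi|k|)$ for $k\ne0$. If $r$ and $r'$ are distinct primes, then $kr=k'r'$ forces $(k,k')=(jr',jr)$ with $j\in\Z$. So Parseval's identity gives
$$
\Big|\int_0^1g(rx)g(r'x)\,dx\Big|\le\sum_{j\ne0}|\hat g(jr')\hat g(jr)|\le\frac1{3rr'}.
$$
As $\sum_{r\in\mathcal R}1/r\le\sum_{N/2<n\le N}1/n\le1$, it follows that
$$
\int_0^1\Big(\sum_{r\in\mathcal R}g(rx)\Big)^2dx\le\frac Xd+1.
$$
Now substitute $\beta=xd$.
\end{proof}

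\subsection{Conclusion}

Take $z=X^{1/10}$, so that $N^{\eta/10}\le z\le N^{1/10}$. If $\beta\in I$ and $N$ is large, every prime $p$ counted by $F_N(\beta)$ exceeds $AN/2>z$. By Lemma \ref{selberg},
$$
F_N(\beta)\le\sum_{r\in\mathcal R}\ \sum_{\delta\le n-r\beta<2\delta}\nu(n)
=\sum_dv_dT_d(\beta)\le\frac{X}{\log z}+J_N(\beta)\le\frac{10}{\eta}\,G_N+J_N(\beta),
$$
where
$$
J_N(\beta):=\sum_{d\le z^2}|v_d|\,\Big|T_d(\beta)-\frac Xd\Big|.
$$
The interval $I$ is covered by at most $B+1$ periods of $T_d$, and $d\le z^2\le X$. Hence Lemma \ref{variance} and the Cauchy--Schwarz inequality give
$$
\int_IJ_N(\beta)\,d\beta\ll_B z^4X^{1/2}=X^{9/10}\le XN^{-\eta/10}=o(G_N).
$$
This proves Theorem \ref{metric}(ii), and with it Theorem \ref{main}. \qed

\section{Remarks and an open problem}

\begin{enumerate}
\item Matom\"aki's proof \cite{Mato} gives the following, as recorded in \cite[Lemma 2.1]{Jiang}. For irrational $c$ and $0<\kappa<1/3$, there are arbitrarily large $Y$ for which $\gg_{c,\kappa}Y^{1-\kappa}/\log Y$ primes $r\in(Y,2Y]$ satisfy $\|cr\|\le5Y^{-\kappa}$. Taking $N=2Y$ and $\kappa>\theta$, we see that every $\theta\in(0,1/3)$ is admissible. If this is quoted in place of \S 4, then \eqref{general} gives Jiang's exponent $1/3$, and the whole proof consists of \S\S 2, 3 and 5.

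\item The reduction to admissibility loses nothing in the exponent. Suppose that $\theta\in(0,1)$ is not admissible, and consider \eqref{system} with both upper bounds replaced by $p^{-\gamma}$, where $\gamma>\theta$. Restrict $\alpha$ to a compact subinterval of $(0,\infty)$. By \eqref{identity}, a solution with $r\in(N/2,N]$ has $\|cr\|\ll N^{-\gamma}$. For large $N$ this leaves fewer than $N^\theta$ primes $r$, and each of them serves a set of $\alpha$ of measure $O(N^{-\gamma})$. Summing over $N=2^j$ and applying the Borel--Cantelli lemma, we find that almost every $\alpha$ has only finitely many solutions. Going beyond $1/3$ for all irrational $c>0$ is therefore equivalent to finding an admissible $\theta>1/3$ for each of them. As far as we know, this is open.

\item Baier and Ghosh remark after their theorem that their method also covers lines $(\alpha,c\alpha+d)$. For $d\notin\Z$, the additional term $pd$ in \eqref{identity} ties $q$ to $p$, and we make no claim about that case.
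\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BG} S. Baier and A. Ghosh, \emph{Diophantine approximation on lines with prime constraints}, Q. J. Math. 66 (2015), 1--12; arXiv:1309.5296.

\bibitem{BG2} S. Baier and A. Ghosh, \emph{Restricted simultaneous Diophantine approximation}, Mathematika 63 (2017), 34--52.

\bibitem{HarmK} G. Harman, \emph{Metric Diophantine approximation with two restricted variables III. Two prime numbers}, J. Number Theory 29 (1988), 364--375.

\bibitem{HarmI} G. Harman, \emph{Metrical theorems on prime values of the integer parts of real sequences}, Proc. London Math. Soc. (3) 75 (1997), 481--496.

\bibitem{HarmB} G. Harman, \emph{Metric Number Theory}, Clarendon Press, Oxford, 1998.

\bibitem{HaJo} G. Harman and H. Jones, \emph{Metrical theorems on restricted Diophantine approximations to points on a curve}, J. Number Theory 97 (2002), 45--57.

\bibitem{Jiang} Z. Jiang, \emph{Metric Diophantine approximation with primes on irrational lines}, preprint (2026), arXiv:2610.36380.

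\bibitem{Jones} H. Jones, \emph{Khintchin's theorem in $k$ dimensions with prime numerator and denominator}, Acta Arith. 99 (2001), 205--225.

\bibitem{Mato} K. Matom\"aki, \emph{The distribution of $\alpha p$ modulo one}, Math. Proc. Cambridge Philos. Soc. 147 (2009), 267--283.

\bibitem{Selb} A. Selberg, \emph{On an elementary method in the theory of primes}, Norske Vid. Selsk. Forh. 19 (1947), 64--67.

\bibitem{Vaug} R. C. Vaughan, \emph{On the distribution of $\alpha p$ modulo $1$}, Mathematika 24 (1977), 135--141.

\bibitem{Vino} I. M. Vinogradov, \emph{The Method of Trigonometrical Sums in the Theory of Numbers}, Interscience, London--New York, 1954.

\end{thebibliography}

\end{document}
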